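\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\eu}{\mathfrak e_{ubd}}
\newcommand{\fs}{\mathfrak f_\Sigma}
\newcommand{\fv}{\mathfrak v}

\begin{document}

\title{Slaloms modulo summable ideals with an application to $\CN$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laflamme proved that the union of an $\CN$-set with a set of size less than $\eu$ is an $\CN$-set. We show that the optimal cardinal in this theorem is a slalom number $\fs\geq\eu$, and that $\fs>\eu$ is consistent. We also show that, consistently, only countable sets can be adjoined to every $\CN$-set.
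\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing notation; undefined cardinals and standard facts about forcing can be found in \cite{BJ}. A natural number is the set of its predecessors, and a finite set is identified with its cardinality when convenient. ``Almost all $n$'' means all but finitely many. A family $\CH\sub{}^\omega\omega$ is \emph{bounded by $b$} if each $h\in\CH$ satisfies $h(n)<b(n)$ for almost all $n$. A \emph{$g$-slalom} is a sequence $S$ of sets with $|S(n)|\leq g(n)$. A \emph{weight} is a sequence of non-negative reals with infinite sum, and weights are compared coordinatewise.

We write $\|x\|$ for the distance from $x$ to the nearest integer, so that $\|x\|\leq|\sin\pi x|\leq\pi\|x\|$. We put $e(x)=e^{2\pi ix}$ and $\hat\lambda(m)=\int e(-mx)\,d\lambda(x)$. Since $\|x\|\geq(1-\cos2\pi x)/2\pi$, every probability measure $\lambda$ on $[0,1]$ satisfies
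\begin{equation}\label{fourier}
|\hat\lambda(m)|\leq\frac12\quad\Longrightarrow\quad\int\|mx\|\,d\lambda(x)\geq\frac1{4\pi}.
\end{equation}

The next lemma is the classical argument of Denjoy and Luzin. It will be used both in the proof of the main result, Theorem \ref{main}, and in Section 4.

\begin{lem}\label{DL}
Let $c_m\geq0$ and $\eta>0$. Let $Y_m$ be random variables with values in $[0,1]$ such that $\bE Y_m\geq\eta$ for almost all $m$ with $c_m>0$. If $\sum c_mY_m<\infty$ almost surely, then $\sum c_m<\infty$.
\end{lem}

\begin{proof}
Discard the exceptional $m$, and choose $K$ so that the event $\{\sum c_mY_m\leq K\}$ has probability at least $1-\eta/2$. Integrating over this event gives $K\geq\frac\eta2\sum c_m$.
\end{proof}

\section{Slaloms modulo summable ideals}

Laflamme \cite[Proposition 2.2]{L} proved the following description of the evasion number $\eu$, which is all we need to know about it. It is the least size of a bounded family $\CH$ such that, for some $g$ tending to infinity, there are no $g$-slalom $S$ and infinite $X\sub\omega$ with
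\begin{equation}\label{partial}
(\forall h\in\CH)(\forall^\infty n\in X)\ \ h(n)\in S(n).
\end{equation}
We modify this in two ways. The set $X$ is replaced by a weight, and the width of the slalom is fixed at the logarithm of the bound.

\begin{defn}
A slalom $S$ and a weight $v$ \emph{capture} $\CH$ if
\[(\forall h\in\CH)\ \ \sum\{v_n:h(n)\notin S(n)\}<\infty.\]
For $b,g$ tending to infinity, $P_\kappa(b,g)$ says: for every $\CH$ of size at most $\kappa$ bounded by $b$, and every weight $w$, some $g$-slalom and some weight $v\leq w$ capture $\CH$. We put
\[\fs=\min\{\kappa:P_\kappa(2^n,n)\text{ fails}\}.\]
\end{defn}

The minimum exists, since $\prod_n2^n$ itself cannot be captured by an $n$-slalom. Finite changes to $b$, to $g$ or to a member of $\CH$ are immaterial. The parameters can in fact be changed much more.

\begin{prop}\label{robust}
The following are equivalent:
\begin{enumerate}
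\item $P_\kappa(2^n,n)$;
\item $P_\kappa(2^n,n^d)$ for some integer $d\geq1$;
\item $P_\kappa(2^{4^n},\lfloor\sqrt n\rfloor)$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement $P_\kappa(b,g)$ gets weaker when $b$ decreases or $g$ increases, so (3) $\Rightarrow$ (1) $\Rightarrow$ (2). For (2) $\Rightarrow$ (3) we use three rules.

\emph{Composition: $P_\kappa(b,g)$ and $P_\kappa(g,g')$ imply $P_\kappa(b,g')$.} Capture $\CH$ by $S$ and $v\leq w$. Replace $h(n)$ by its position in $S(n)$, or by $0$ if $h(n)\notin S(n)$. Capture the resulting family using a weight below $v$, and translate positions back into elements of $S(n)$.

\emph{Substitution: $P_\kappa(b,g)$ implies $P_\kappa(b\circ f,g\circ f)$ for strictly increasing $f$.} Move coordinate $i$ to coordinate $f(i)$, and give the remaining coordinates weight $0$.

\emph{Grouping: let $\langle G_i:i\in\omega\rangle$ partition $\omega$ into finite intervals, and suppose that $\prod_{n\in G_i}b'(n)\leq b(i)$ and $g(i)\leq\min_{n\in G_i}g'(n)$ for almost all $i$. Then $P_\kappa(b,g)$ implies $P_\kappa(b',g')$.} Put $W_i=\sum_{n\in G_i}w_n$, and capture the functions $i\mapsto h\rest G_i$ by $\tilde S$ and $V\leq W$. For $n\in G_i$ let $S(n)=\{t(n):t\in\tilde S(i)\}$ and $v_n=w_nV_i/W_i$, with $v_n=0$ if $W_i=0$.

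Now assume (2). Substituting $2^{2^i}$, $d2^i$ and $(d+1)i$ for $n$, and enlarging the widths, we get
\[P_\kappa\big(2^{2^{2^i}},2^{d2^i}\big),\qquad P_\kappa\big(2^{d2^i},2^{(d+1)i}\big),\qquad P_\kappa\big(2^{(d+1)i},i^{d+1}\big).\]
Composition gives $P_\kappa(2^{2^{2^i}},i^{d+1})$. Grouping with $G_i=[i^{2d+2},(i+1)^{2d+2})$ gives (3).
\end{proof}

We next compare $\fs$ with known cardinals. Let $\fv$ be the least size of a family $\CH$ bounded by $2^n$ for which no $n$-slalom satisfies (\ref{partial}) with $X=\omega$. This is one of the localization cardinals $\mathfrak b^{\rm Lc}_{b,h}$ surveyed in \cite{CM}.

\begin{prop}\label{lower}
$\max\{\eu,\fv\}\leq\fs$.
\end{prop}

\begin{proof}
Let $\CH\sub\prod_n2^n$ and let $w$ be a weight. If $|\CH|<\fv$, we can take $v=w$. If $|\CH|<\eu$, partition $\omega$ into consecutive finite intervals $G_i$, each of $w$-mass at least $1$. The functions $i\mapsto h\rest G_i$ form a bounded family, so they satisfy (\ref{partial}) for some $i$-slalom $\tilde S$ and infinite $X$. For $n\in G_i$ put $S(n)=\{t(n):t\in\tilde S(i)\}$; then $|S(n)|\leq i\leq n$. Let $v$ equal $w$ on $\bigcup_{i\in X}G_i$ and $0$ elsewhere. Then $S$ and $v$ capture $\CH$.
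\end{proof}

On the other hand, $\fs=\aleph_1<\mathfrak h$ in the Mathias model. Indeed, by the Laver property, every $n$-slalom with $S(n)\sub2^n$ is contained in a ground model slalom of width $n(n+1)$. Hence some ground model member of $\prod_n2^n$ avoids it at almost all $n$.

We finish the section by separating $\fs$ from $\eu$. The forcing is a variant of the localization forcing of Brendle and Mej\'\i a \cite{BM}. The preservation argument is in the spirit of Kamo and Osuga \cite{KO}, and its compactness step goes back to Miller \cite{M}.

\begin{theorem}\label{sep}
Assume GCH and let $\kappa\geq\aleph_2$ be regular. Some ccc forcing extension satisfies $\eu=\aleph_1$ and $\fv=\fs=2^{\aleph_0}=\kappa$.
\end{theorem}

\begin{proof}
Put $\ell(k)=\log_2(k+4)$. For $c\in\omega$ let $Q_c$ be the compact space of all sequences $p$ with
\[p(k)\sub2^k\quad\text{and}\quad|p(k)|\leq\min\{k,\ell(k)^c\}\qquad(k\in\omega).\]
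Let $\bQ=\bigcup_cQ_c$, where $q\leq p$ means that $q(k)\supseteq p(k)$ for all $k$. Choose $K(c)$ so that $2\ell(k)^c\leq k$ for all $k\geq K(c)$. Taking coordinatewise unions, we see that
\begin{equation}\label{union}
\text{$p,q\in Q_c$ are compatible if $q(k)\sub p(k)$ for all $k<K(c)$.}
\end{equation}
Thus $\bQ$ is $\sigma$-linked. The union of the generic filter is an $n$-slalom. By (\ref{union}) and density, it contains almost all values of each ground model member of $\prod_n2^n$. So the finite support iteration of $\bQ$ of length $\kappa$ forces $\fv=\fs=2^{\aleph_0}=\kappa$.

To keep $\eu$ small, define
\begin{gather*}
t_0(n)=n+2,\qquad L_r(n)=2^{\prod_{i\leq n}t_r(i)},\\
t_{r+1}(n)=t_r(n)\cdot2^{2^{L_r(n)}},\qquad b(n)=t_n(n).
\end{gather*}
An \emph{$r$-tree} is a tree of finite sequences with a stem $s$, comparable with all nodes, such that each node $u\supseteq s$ has exactly $t_r(|u|)$ immediate successors. Call $Z\sub\prod_nb(n)$ \emph{$r$-rich} if there is an $r$-tree each of whose nodes is an initial segment of a member of $Z$. The stem can be taken as long as we wish.

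A somewhere dense subset of $\prod_nb(n)$ is $r$-rich for every $r$. Hence a Luzin set $\CH\sub\prod_nb(n)$ of size $\aleph_1$ in the ground model has the property
\[(*)\qquad\text{every uncountable subset of $\CH$ is $r$-rich for every $r$.}\]
Property $(*)$ implies $\eu=\aleph_1$. For if (\ref{partial}) held for an $n$-slalom, then uncountably many $h\in\CH$ would satisfy it from the same point on, and they would not form a $0$-rich set. It remains to preserve $(*)$.

\begin{claim}
If $(*)$ holds, then $\bQ$ forces $(*)$.
\end{claim}

\begin{proof}
Suppose $p$ forces that $\dot Z\sub\CH$ is uncountable. Fix $r$ and write $L=L_r$. There are $c$, an uncountable $Z_0\sub\CH$, and conditions $p_h\leq p$ in $Q_c$ for $h\in Z_0$, such that $p_h\Vdash h\in\dot Z$. Let $T$ be an $(r+1)$-tree witnessing that $Z_0$ is rich, with a stem of length $n_0$ where $L(n_0)\geq K(c+1)$.

Fix $M>n_0$. For each $u\in T$ of length $M$, choose $h\in Z_0$ extending $u$, write $p_u=p_h$, and label $u$ by $p_u\rest L(M)$. Now work downwards to the stem. A node of length $n$ has $t_{r+1}(n)$ successors, and the restrictions of their labels to $L(n)$ take at most $2^{2^{L(n)}}$ values. Keep $t_r(n)$ successors with the same restriction, and make that restriction the label of the node.

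We are left with a finite tree $T_M$ which branches like an $r$-tree up to length $M$. For its top nodes $u$ and for $n_0\leq n\leq M$, the sequence $p_u\rest L(n)$ depends only on $u\rest n$. Let $q_M$ be the coordinatewise union of these $p_u$.

Below $L(n_0)$ all the $p_u$ agree. For $k\geq L(n_0)$, let $n<M$ be largest with $L(n)\leq k$. Then $p_u(k)$ depends only on $u\rest(n+1)$, which takes at most $\prod_{i\leq n}t_r(i)\leq\ell(k)$ values. So $|q_M(k)|\leq\ell(k)^{c+1}\leq k$. Thus $q_M\in Q_{c+1}$, $q_M\leq p$, and $q_M$ forces that every node of $T_M$ extends to a member of $\dot Z$.

By compactness, along a subsequence $q_M$ converges to some $q\leq p$ in $Q_{c+1}$, and $T_M$ converges to an $r$-tree $T_\infty$. By (\ref{union}), every $q'\leq q$ is compatible with almost all $q_M$ in the subsequence. Hence $q$ forces that every node of $T_\infty$ extends to a member of $\dot Z$.
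\end{proof}

Finally, let $\alpha\leq\kappa$ be a limit, assume $(*)$ at all earlier stages, and let $Z\sub\CH$ be an uncountable set at stage $\alpha$. If $\alpha$ has countable cofinality, then $Z$ is a countable union of sets from earlier stages, because supports are finite. One of them is uncountable, so $Z$ is $r$-rich for all $r$. If $\alpha$ has uncountable cofinality, the tree of initial segments of members of $Z$ appears at an earlier stage. So does the uncountable set of all branches of this tree that lie in $\CH$. That set has the same initial segments as $Z$, so again $Z$ is $r$-rich for all $r$.
\end{proof}

\section{Trigonometric series and permitted sets}

We now show that $\fs$ is exactly the least size of a set that cannot be adjoined to every $\CN$-set. Arbault and Erd\H os proved that this size is uncountable (see \cite{A}). It was bounded below by $\mathfrak p$ in \cite{BB}, by $\mathfrak t$ in \cite{BS}, by the additivity of measure in \cite{R1}, and by $\eu$ in \cite[Proposition 3.2]{L}. The last of these bounds implies the others and is, to our knowledge, the best previously known.

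\begin{defn}
A set $A\sub\bR$ is an \emph{$\CN$-set} if $\sum_{m\geq1}a_m\|mx\|<\infty$ for some weight $\langle a_m:m\geq1\rangle$ and all $x\in A$. A set $B\sub\bR$ is \emph{permitted} if $A\cup B$ is an $\CN$-set for every $\CN$-set $A$.
\end{defn}

\begin{theorem}\label{main}
The least size of a set of reals that is not permitted is $\fs$.
\end{theorem}

By Proposition \ref{lower} this contains Laflamme's theorem, and it also shows that sets of size less than $\fv$ are permitted. In the model of Theorem \ref{sep}, every set of size less than the continuum is permitted, although $\eu=\aleph_1$. The Mathias model shows that $\mathfrak h$, which works for $\CN_0$-sets and pseudo-Dirichlet sets \cite{BS}, does not work for $\CN$-sets.

The theorem is the conjunction of Propositions \ref{suff} and \ref{nec}. As in \cite{BB,BS,L}, the first uses differences of frequencies supplied by the pigeonhole principle. The new point is to pair the frequencies of the given series with one another, rather than to compare multiples of a single frequency.

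\begin{prop}\label{suff}
If $A$ is an $\CN$-set and $|B|<\fs$, then $A\cup B$ is an $\CN$-set.
\end{prop}

\begin{proof}
Let $\langle a_m\rangle$ be a weight witnessing that $A$ is an $\CN$-set. Decreasing it, we may assume that $a_m\leq1$ and $a_m\to0$. The sets
\[E'_n=\{m:2^{-n}\leq a_m<2^{1-n}\}\]
are finite and disjoint, and $\sum_n2^{-n}|E'_n|=\infty$. If $|E'_n|<2^{n/2}$, let $E_n=\emptyset$. Otherwise choose $E_n\sub E'_n$ of size $\min\{|E'_n|,2^n\}$. Then $w_n=2^{-n}|E_n|\leq1$ is a weight, and
\begin{equation}\label{onA}
\sum_n2^{-n}\sum_{m\in E_n}\|mx\|<\infty\qquad(x\in A).
\end{equation}

For $x\in B$ and $n\geq1$, let $h_x(n):E_n\to n^2$ send $m$ to the $j$ such that the fractional part of $mx$ lies in $[j/n^2,(j+1)/n^2)$. There are at most $(n^2)^{2^n}\leq2^{4^n}$ functions from $E_n$ to $n^2$. By Proposition \ref{robust}(3), the family $\{h_x:x\in B\}$ is captured by a weight $v\leq w$ and a slalom $S$, where $S(n)$ consists of at most $\sqrt n$ such functions.

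Call two elements of $E_n$ equivalent if every member of $S(n)$ takes the same value on them. Let $M_n$ be a maximal family of disjoint pairs of equivalent elements. For large $n$ with $E_n\neq\emptyset$, the number of classes is at most
\[n^{2\sqrt n}\leq\tfrac12\,2^{n/2}\leq\tfrac12|E_n|.\]
At most one element of each class is left unpaired, so $|M_n|\geq|E_n|/4$. Hence the coefficients of the series
\begin{equation}\label{new}
\sum_{n\geq1,\ E_n\neq\emptyset}\ \frac{v_n}{|E_n|}\sum_{\{m,m'\}\in M_n}\|(m-m')x\|
\end{equation}
have infinite sum.

For $x\in A$ the series converges by (\ref{onA}), since $v_n/|E_n|\leq2^{-n}$ and the pairs are disjoint. For $x\in B$, its $n$th term is at most $n^{-2}$ if $h_x(n)\in S(n)$, and at most $v_n$ in any case. So it converges on $B$ too.

Collecting the terms of (\ref{new}) with the same value of $|m-m'|$ gives the required weight, unless some frequency $q\geq1$ receives an infinite coefficient. In that case $qx$ is an integer for all $x\in A\cup B$, and the series $\sum_{k\geq1}\|kqx\|$ will do.
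\end{proof}

For the converse we first show that a permitted set admits series whose coefficients are spread out in a prescribed way. Let $\Delta_j$ be the set of integers in $[2^j,2^{j+1})$.

\begin{lem}\label{spread}
Let $B$ be permitted and let $\langle a_j:j\in\omega\rangle$ be a weight with $\sum_j|a_{j+1}-a_j|<\infty$. There is a weight $\langle c_m\rangle$ such that $\sum_mc_m\|mx\|<\infty$ on $B$ and $\sum_{m\in\Delta_j}c_m\leq a_j$ for all $j$.
\end{lem}

\begin{proof}
The set $A=\{x:\sum_ia_i\|2^ix\|<\infty\}$ is an $\CN$-set. Let $\langle c_m\rangle$ witness that $A\cup B$ is one, and put $\bar c_j=\sum_{m\in\Delta_j}c_m$. It suffices to show that $\sum_j\min\{a_j,\bar c_j\}=\infty$, since we can then scale $c$ down on each $\Delta_j$.

Suppose not, and let $J=\{j:a_j\leq\bar c_j\}$. Then $\sum_{j\in J}a_j<\infty$ and $\sum_{j\in J}\bar c_j=\infty$. Consider
\[x=\sum_{j\in J}\xi_j2^{-j-2},\]
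where the $\xi_j$ are independent and uniform in $\{0,1\}$. Put $a_i=0$ for $i<0$, and $V=\sum_{i\in\mathbb Z}|a_{i+1}-a_i|$. Since $\|2^ix\|\leq\sum\{2^{i-j-2}:j\in J,\ j+2>i\}$, we have
\[\sum_ia_i\|2^ix\|\leq\sum_{k\geq1}2^{-k}\sum_{j\in J}a_{j+2-k}\leq\sum_{k\geq1}2^{-k}\Big(\sum_{j\in J}a_j+|k-2|V\Big)<\infty.\]
So $x$ always lies in $A$, and $\sum c_m\|mx\|<\infty$.

If $j\in J$ and $m\in\Delta_j$, changing $\xi_j$ moves $mx$ by $m2^{-j-2}\in[\frac14,\frac12)$. Therefore $\bE\|mx\|\geq\frac18$. Lemma \ref{DL} gives $\sum_{j\in J}\bar c_j<\infty$, a contradiction.
\end{proof}

\begin{prop}\label{nec}
If every set of reals of size at most $\kappa$ is permitted, then $\kappa<\fs$.
\end{prop}

\begin{proof}
By Proposition \ref{robust} it is enough to prove $P_\kappa(2^n,n^7)$. We code functions by reals, using the union bound familiar from the list decoding of random codes. Let $\delta=2^{-11}$ and $U_n=\prod_{i\leq n}2^i$.

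\begin{claim}\label{code}
There are reals $x_u$, for $u\in\bigcup_nU_n$, with the following properties for each $n\geq1$, where $L=(n+1)^6$ and $T=n^2$.
\begin{enumerate}
\item $0\leq x_u-x_{u\rest n}\leq2^{-n^6}$ for $u\in U_n$.
\item If $Y\sub U_n$ has $L$ elements, and $m_1,\dots,m_T$ are integers in $[2^{n^6},2^L)$ with $m_{i+1}\geq2^{10}m_i$, then
\[\frac1{LT}\sum_{u\in Y}\sum_{i=1}^T\|m_ix_u\|>\frac\delta2.\]
\end{enumerate}
\end{claim}

\begin{proof}
Put $x_u=0$ for $u\in U_0$. Given the reals for $U_{n-1}$, choose the $x_u$ for $u\in U_n$ independently and uniformly in the intervals prescribed by (1).

If $I$ is an interval of length $|I|\geq1/m$, then $\{x\in I:\|mx\|\leq\delta\}$ is covered by at most $m|I|+2\leq3m|I|$ intervals of length $2\delta/m$. Their total length is at most $6\delta|I|$, and each has length at least $1/m'$ whenever $m'\geq2^{10}m$. Fix $Y$ and $m_1,\dots,m_T$ as in (2). Iterating this estimate for each $u$, and using independence, we see that any $k$ given pairs $(u,i)$ all satisfy $\|m_ix_u\|\leq\delta$ with probability at most $(6\delta)^k\leq2^{-8k}$.

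If the inequality in (2) fails, at least $LT/2$ pairs satisfy $\|m_ix_u\|\leq\delta$. This has probability at most $2^{LT}2^{-4LT}$. As $|U_n|\leq2^T$, there are at most $2^{2LT}$ choices of $Y$ and the $m_i$. So (2) fails with probability at most $2^{-LT}<1$.
\end{proof}

Now let $\CH\sub\prod_n2^n$ have size at most $\kappa$, and let $w$ be a weight; we may assume $w_n\leq1$. For $h\in\CH$ put $x_h=\lim_nx_{h\rest(n+1)}$, so that
\begin{equation}\label{tail}
|x_h-x_{h\rest(n+1)}|\leq2^{1-(n+1)^6}.
\end{equation}
Let $N_n=(n+1)^6-n^6\geq6n^5$, and put $a_j=w_n/N_n$ for $n^6\leq j<(n+1)^6$. This is a weight, and it has bounded variation because $\sum1/N_n<\infty$. Take $\langle c_m\rangle$ from Lemma \ref{spread} for the permitted set $B=\{x_h:h\in\CH\}$.

For $n\geq1$ let $F_n$ be the set of integers in $[2^{n^6},2^{(n+1)^6-15})$. The $c$-mass outside $\bigcup_nF_n$ is at most $1+15\sum1/N_n<\infty$. Let $v_n=\sum_{m\in F_n}c_m$ if this sum is at least $n^{-2}$. Let $v_n=0$ otherwise, and also for $n=0$. Then $v$ is a weight and $v\leq w$. Put $Y_n=\emptyset$ if $v_n=0$, and otherwise
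\[Y_n=\Big\{u\in U_n:\sum_{m\in F_n}c_m\|mx_u\|\leq\frac{\delta v_n}4\Big\}.\]

By (\ref{tail}), $m|x_h-x_{h\rest(n+1)}|\leq\delta/8$ for $m\in F_n$. So if $h\rest(n+1)\notin Y_n$, then $\sum_{m\in F_n}c_m\|mx_h\|\geq\delta v_n/8$. Since the series converges at $x_h$, the slalom $S(n)=\{u(n):u\in Y_n\}$ and the weight $v$ capture $\CH$.

It remains to see that $|Y_n|<L=(n+1)^6$ for $n\geq4$, which gives $|S(n)|\leq n^7$ for almost all $n$. Suppose that $Y\sub Y_n$ has $L$ elements, and let $f(m)=\frac1L\sum_{u\in Y}\|mx_u\|$. Then $\sum_{m\in F_n}c_mf(m)\leq\delta v_n/4$, so the set
\[G=\{m\in F_n:f(m)\leq\delta/2\}\]
has $c$-mass at least $v_n/2\geq1/(2n^2)$. Each $\Delta_j\sub F_n$ has mass at most $1/(6n^5)$, so $G$ meets at least $3n^3$ of these blocks. Choose a point of $G$ from every eleventh block that it meets. Since $3n^3/11\geq n^2$, we obtain $m_1,\dots,m_{n^2}\in G$ with $m_{i+1}\geq2^{10}m_i$. This contradicts Claim \ref{code}(2).
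\end{proof}

\section{Countable permitted sets}

Theorem \ref{main} leaves room for an uncountable permitted set to exist in ZFC for reasons other than its size. Such sets have been constructed under additional hypotheses (see \cite{BKR,R2}). In the other direction, Elia\v s \cite{E} showed that permitted sets are perfectly meager in the transitive sense. We show here that ZFC does not prove the existence of an uncountable permitted set.

We use three published results. A \emph{gauge} is a continuous increasing function $\varphi$ with $\varphi(0)=0$, and $H^\varphi$ is the corresponding Hausdorff measure.
\begin{enumerate}
\item[(a)] (Besicovitch \cite{Be}) If $X\sub[0,1]$ does not have strong measure zero, then $H^\varphi(X)>0$ for some gauge $\varphi$.
\item[(b)] (Frostman's lemma; see \cite[Appendix B]{BP}) If $Z\sub[0,1]$ is Borel and $H^\varphi(Z)>0$, then there are a probability measure $\lambda$ on $Z$ and a constant $C$ with $\lambda(I)\leq C\varphi(|I|)$ for all intervals $I$.
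\item[(c)] (Judah, Shelah and Woodin \cite{JSW}) After forcing with the measure algebra on $2^\kappa$ over Laver's model, every strong measure zero set is countable.
\end{enumerate}

Elia\v s attaches to each perfect set a Dirichlet set that cannot be adjoined to it. We choose the frequencies of such a set at random, and average over them as in Kaufman's proof of the projection theorem \cite{K}.

\begin{prop}\label{random}
Suppose $X\sub[0,1]$ does not have strong measure zero, and let $\kappa$ be infinite. Then the measure algebra on $2^\kappa$ forces that $X$ is not permitted.
\end{prop}

\begin{proof}
Take $\varphi$ from (a). Choose powers of two $M_k\geq4\sum_{i<k}4^iM_i$ so large that
\begin{equation}\label{Mk}
\Big(M_k^{-1/2}+(4^k+3)\varphi(2M_k^{-1/2})\Big)\prod_{i\leq k}(2\cdot4^i+1)\leq2^{-k}.
\end{equation}
From disjoint finite sets of coordinates of the generic point, read off independent integers $n_k$, uniformly distributed in $(M_k,2M_k]$. In the extension let
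\[D=\{x:(\forall^\infty k)\ \|n_kx\|\leq2^{-k/2}\}.\]
The series $\sum_k\|n_kx\|$ shows that $D$ is an $\CN$-set. Let $\Lambda$ be the set of finite sums $\sum r_kn_k$ with integers $|r_k|\leq4^k$. By the growth of the $M_k$, each member of $\Lambda$ has only one such representation.

Still in the extension, consider the generalized Riesz products
\[\prod_{k\leq K}\ \sum_{|r|\leq4^k}\Big(1-\frac{|r|}{4^k+1}\Big)e(rn_kx).\]
Their factors are Fej\'er kernels, so they are non-negative. By uniqueness of representation they have integral $1$, and each Fourier coefficient is eventually constant in $K$. They therefore converge weakly to a probability measure $\sigma$ on the circle $[0,1)$, with $\hat\sigma=0$ outside $\Lambda$ and $\hat\sigma(n_k)=1-1/(4^k+1)$. Then
\[\int\|n_kx\|^2\,d\sigma\leq\int\sin^2(\pi n_kx)\,d\sigma\leq4^{-k},\]
so $\sigma(D)=1$ by Chebyshev's inequality and the Borel--Cantelli lemma. By (\ref{fourier}) and Lemma \ref{DL}, if $c_m\geq0$ and $\sum c_m\|mx\|$ converges on $D$, then $\sum_{m\notin\Lambda}c_m<\infty$.

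Suppose now that a condition $p$ forces $D\cup X$ to be an $\CN$-set. By the last paragraph, $p$ forces that some weight $\langle c_m\rangle$ vanishes outside $\Lambda$ and satisfies $\sum c_m\|mx\|<\infty$ on $X$. We return to the ground model. For some countable $J\sub\kappa$, we may regard $p$ as a Borel subset of $2^J$ of positive measure, and the $n_k$ and $c_m$ as Borel functions of $z\in2^J$. The set
\[Z=\Big\{x\in[0,1]:\sum_mc_m(z)\|mx\|<\infty\text{ for a.e. }z\in p\Big\}\]
is Borel and contains $X$. Take $\lambda$ and $C$ from (b).

Fix $r_0,\dots,r_k$ with $|r_i|\leq4^i$ and $r_k\neq0$. If $\|r_kt\|\geq M_k^{-1/2}$, summing a geometric progression gives
\[|\bE\,e(r_kn_kt)|\leq\frac1{2M_k\|r_kt\|}\leq M_k^{-1/2}.\]
For each $y$, the set $\{x\in[0,1]:\|r_k(x-y)\|<M_k^{-1/2}\}$ is covered by $4^k+3$ intervals of length $2M_k^{-1/2}$. By the independence of the $n_i$,
\begin{align*}
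\bE\,\Big|\hat\lambda\Big(\sum_{i\leq k}r_in_i\Big)\Big|^2&\leq\iint|\bE\,e(r_kn_k(x-y))|\,d\lambda(x)\,d\lambda(y)\\
&\leq M_k^{-1/2}+C(4^k+3)\varphi(2M_k^{-1/2}).
\end{align*}
Summing over $k$ and the $r_i$, and using (\ref{Mk}), we get $\sum_{m\in\Lambda(z)}|\hat\lambda(m)|^2<\infty$ for a.e.\ $z$.

By Fubini's theorem, for a.e.\ $z\in p$ the series $\sum c_m(z)\|mx\|$ converges for $\lambda$-a.e.\ $x$. For a.e.\ $z\in p$ we also know that $c(z)$ vanishes outside $\Lambda(z)$, and that $|\hat\lambda(m)|\leq\frac12$ for almost all $m\in\Lambda(z)$. So (\ref{fourier}) and Lemma \ref{DL} give $\sum c_m(z)<\infty$ for a.e.\ $z\in p$. But $p$ forces that $c$ is a weight, a contradiction.
\end{proof}

\begin{theorem}
Let $V$ be Laver's model, let $\kappa\geq\aleph_2$, and let $G$ be generic over $V$ for the measure algebra on $2^\kappa$. In $V[G]$, a set of reals is permitted if and only if it is countable.
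\end{theorem}

\begin{proof}
Countable sets are permitted by the Arbault--Erd\H os theorem. Subsets and integer translates of permitted sets are permitted, so it suffices to show that no $X\sub[0,1]$ of size $\aleph_1$ is permitted.

Such an $X$ belongs to $V'=V[G\rest J]$ for some $J\sub\kappa$ of size $\aleph_1$, and $V[G]$ is a measure algebra extension of $V'$. Since this extension is ${}^\omega\omega$-bounding, it preserves strong measure zero. By (c), $X$ does not have strong measure zero in $V[G]$, hence not in $V'$ either. Proposition \ref{random}, applied in $V'$, shows that $X$ is not permitted in $V[G]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Arbault, \emph{Sur l'ensemble de convergence absolue d'une s\'erie trigonom\'etrique}, Bull. Soc. Math. France 80 (1952), 253--317.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

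\bibitem{BS} T. Bartoszy\'nski and M. Scheepers, \emph{Remarks on sets related to trigonometric series}, Topology Appl. 64 (1995), 133--140.

\bibitem{Be} A. S. Besicovitch, \emph{Concentrated and rarified sets of points}, Acta Math. 62 (1933), 289--300.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{BM} J. Brendle and D. A. Mej\'\i a, \emph{Rothberger gaps in fragmented ideals}, Fund. Math. 227 (2014), 35--68.

\bibitem{BB} Z. Bukovsk\'a and L. Bukovsk\'y, \emph{Adding small sets to an N-set}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{BKR} L. Bukovsk\'y, N. N. Kholshchevnikova and M. Repick\'y, \emph{Thin sets of harmonic analysis and infinite combinatorics}, Real Anal. Exchange 20 (1994/95), 454--509.

\bibitem{CM} M. A. Cardona and D. A. Mej\'\i a, \emph{Localization and anti-localization cardinals}, arXiv:2305.03248.

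\bibitem{E} P. Elia\v s, \emph{Dirichlet sets and Erd\H os--Kunen--Mauldin theorem}, arXiv:0712.2112.

\bibitem{JSW} H. Judah, S. Shelah and W. H. Woodin, \emph{The Borel conjecture}, Ann. Pure Appl. Logic 50 (1990), 255--269.

\bibitem{KO} S. Kamo and N. Osuga, \emph{Many different covering numbers of Yorioka ideals}, Arch. Math. Logic 53 (2014), 43--56.

\bibitem{K} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

\bibitem{L} C. Laflamme, \emph{Combinatorial aspects of $F_\sigma$ filters with an application to $\CN$-sets}, arXiv:math/9509212.

\bibitem{M} A. W. Miller, \emph{Some properties of measure and category}, Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem{R1} M. Repick\'y, \emph{A family of permitted trigonometric thin sets}, Proc. Amer. Math. Soc. 125 (1997), 137--144.

\bibitem{R2} M. Repick\'y, \emph{Permitted trigonometric thin sets and infinite combinatorics}, Comment. Math. Univ. Carolin. 42 (2001), 609--627.

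\end{thebibliography}

\end{document}
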